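\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{TheoremA*}{Theorem~A}
\newtheorem*{TheoremB*}{Theorem~B}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sspan}{span}

\title{Orbits and Regular Points of Positive Jordan Algebras:\\ a Short Proof}
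\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dual of a positive simple Jordan algebra carries a symmetric counterpart of the
Kirillov--Kostant--Souriau structure. Ciaglia, Jost and Schwachh\"ofer described it in
terms of spectral coefficients: the orbits of the structure group are the sets of constant
signature, the Jordan distribution is integrable exactly where no two nonzero coefficients
cancel, and the induced metric is definite exactly on the semidefinite orbits. We give a
short proof of all these statements. The central step, the invariance of the signature, is
obtained by differentiating the trace of a smoothed step function along a one-parameter
group. We use neither the quadratic representation, nor the determinant or the generic
minimal polynomial, nor the continuity of the spectral coefficients, nor the multiplication
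table of the Peirce spaces.
\end{abstract}

\section{Introduction}\label{sec:intro}

Formally real Jordan algebras were proposed in \cite{JNW} as algebras of observables, and
their positive linear functionals include both measures on a finite set and non-normalized
states of a finite-level quantum system. In \cite{CJS}, Ciaglia, Jost and Schwachh\"ofer
showed that the Fisher--Rao and Bures--Helstrom metrics on these spaces come from the Jordan
product by the same procedure that produces the symplectic form of a coadjoint orbit from a
Lie bracket. The purpose of this work is to simplify the proof of their main results.

We begin with the setting. Let $\J$ be a finite-dimensional real Jordan algebra with product
$xy$, and put $l_x(y):=xy$. It is called \emph{positive} if the form
$\tau(x,y):=\tr l_{xy}$ is positive definite. The space $\m_\J:=\{l_a\mid a\in\J\}$ generates
a Lie algebra $\g(\J)\subset\mathfrak{gl}(\J)$, and the corresponding connected subgroup
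$\G(\J)\subset \mathrm{Gl}(\J)$ is the \emph{structure group}. At a point $\xi$ of the dual
space $\J^\star$, the \emph{Jordan distribution} and its bilinear form are
\[
\hh_\xi:=\{l_a^\ast\xi\mid a\in\J\},\qquad
\Gcal_\xi(l_a^\ast\xi,l_b^\ast\xi):=\xi(ab).
\]
The space $\hh_\xi$ is tangent to the $\G(\J)$-orbit of $\xi$, and $\xi$ is called
\emph{$\m_\J$-regular}, or just \emph{regular}, if it is the whole tangent space. The regular
points are those that lie on an integral leaf of $\hh$ (Remark~\ref{rem:final}).

If $\J$ is positive, then $\tau$ identifies $\J^\star$ with $\J$, and each element has real
\emph{spectral coefficients} $\lambda_1,\dots,\lambda_r$. Its \emph{spectral signature}
$(n_+,n_-)$ records how many of these are positive and how many are negative. We write
$\Omega_\J$ for the interior of the set of squares. The results of \cite{CJS} to be proved
are the following.

\begin{TheoremA*}[cf.\ Theorem~\ref{thm:orbits}]
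Let $\J$ be positive and simple. Two elements of $\J\cong\J^\star$ lie in the same
$\G(\J)$-orbit iff their spectral signatures agree.
\end{TheoremA*}

\begin{TheoremB*}[cf.\ Theorem~\ref{thm:regular} and Proposition~\ref{prop:metric}]
Let $\J$ be positive and simple. A point of $\J^\star$ is regular iff no two of its nonzero
spectral coefficients have sum zero. A $\G(\J)$-orbit consists of regular points iff it lies
in $\overline\Omega_\J$ or in $-\overline\Omega_\J$. In these two cases $\Gcal$, respectively
$-\Gcal$, is a Riemannian metric on the orbit, invariant under all automorphisms of $\J$. At
every other regular point, $\Gcal$ is indefinite.
\end{TheoremB*}

Theorem~A is Sylvester's law of inertia for Jordan algebras, and it goes back to Kaneyuki and
Satake, see \cite{Kaneyuki} and \cite[Section~II.A]{Blind}. The longest argument in \cite{CJS}
shows that the signature is constant on orbits. We replace it by the observation that every
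solution of $\dot x=ax$ satisfies
\[
\frac{d}{dt}\,\tau\big(f(x),\one\big)=\tau\big(a,\,x f'(x)\big).
\]
Let $f$ approach the indicator function of $(0,\infty)$ by rescaling a smooth step. Then
$\tau(f(x),\one)$ tends to a fixed multiple of $n_+$, while $\lambda f'(\lambda)$ stays
bounded and tends to zero at every $\lambda$. So $n_+$ cannot change. Elements of all ranks
and multiplicities are treated at once. For Theorem~B we pass to orthogonal complements, which
turns regularity of $x$ into the condition that $xy=0$ implies $[l_x,l_y]=0$. The tangent
spaces of the orbits never have to be computed.

Section~\ref{sec:prelim} collects the classical material. It includes a proof of the conjugacy
of Jordan frames, which is quoted from the literature in \cite{CJS}, so that no result on simple
algebras is assumed here. Sections~\ref{sec:orbits} and~\ref{sec:regular} contain the proofs
of Theorems~A and~B. In Section~\ref{sec:discussion}, we compare them with earlier proofs and
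indicate where the ingredients come from.

\section{Preliminary material}\label{sec:prelim}

From now on, $\J\neq0$ is a positive Jordan algebra. Thus the product is commutative and
satisfies the Jordan identity $[l_x,l_{x^2}]=0$.

\subsection{Spectral and Peirce decompositions}

A nonzero idempotent is \emph{primitive} if it is not the sum of two nonzero idempotents. A
\emph{Jordan frame} is a family $(c_i)_{i=1}^r$ of primitive idempotents with $c_ic_j=0$ for
$i\ne j$ whose sum is the identity element. We assume only the following textbook facts on
Jordan algebras.

\begin{Proposition}\label{prop:facts}\leavevmode
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $\J$ has an identity element $\one$, each $l_a$ is self-adjoint with respect to
$\tau$, and each $[l_a,l_b]$ is a derivation
{\rm\cite[Theorem~III.9, p.~59, Lemma~IV.7]{Koecher}}.
\item[$(2)$] Each $x\in\J$ can be written as $x=\sum_i\lambda_ic_i$ with a Jordan frame
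$(c_i)$. The real numbers $\lambda_i$, the spectral coefficients of $x$, are unique up to
order {\rm\cite[Theorem~III.1.2]{FK}}.
\item[$(3)$] A Jordan frame yields an orthogonal decomposition
$\J=\bigoplus_{i\le j}\J_{ij}$, where $\J_{ii}=\R c_i$ and $l_{c_k}$ acts on $\J_{ij}$ as the
scalar $\frac12(\delta_{ik}+\delta_{jk})$ {\rm\cite[Theorem~IV.2.1]{FK}}.
\end{enumerate}
\end{Proposition}

We set $\J_{ji}:=\J_{ij}$ and denote by $y_{ij}$ the component of $y$ in $\J_{ij}$. For
$x=\sum_i\lambda_ic_i$, we have $x^m=\sum_i\lambda_i^mc_i$, and (3) gives
\begin{gather}
xy=\sum_{i\le j}\frac{\lambda_i+\lambda_j}{2}\,y_{ij},\label{eq:sum}\\
[l_y,l_x]x=x^2y-x(xy)=\sum_{i<j}\frac{(\lambda_i-\lambda_j)^2}{4}\,y_{ij}.\label{eq:diff}
\end{gather}
By (2) and \eqref{eq:sum}, $x$ is a square iff all $\lambda_i\geq0$ iff $l_x$ is positive
semidefinite. The last condition is closed, and it places $x+\varepsilon\one$ in the interior
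of the set of squares for all $\varepsilon>0$. Hence
\begin{equation}\label{eq:cone}
\overline\Omega_\J=\{x\mid n_-(x)=0\},\qquad -\overline\Omega_\J=\{x\mid n_+(x)=0\}.
\end{equation}

\subsection{Derivations and commuting multiplications}

An automorphism $k$ satisfies $kl_xk^{-1}=l_{kx}$ and therefore preserves $\tau$. So the
automorphism group $\Aut(\J)$ is compact, and its Lie algebra $\Der(\J)$ consists of
skew-adjoint maps. We denote its identity component by $\Aut_0(\J)$. Automorphisms map Jordan
frames to Jordan frames, so they preserve spectral coefficients.

\begin{Lemma}\label{lem:der}\leavevmode
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $\Der(\J)$ is spanned by the maps $[l_a,l_b]$. Consequently,
$\g(\J)=\Der(\J)\oplus\m_\J$, and $\G(\J)$ is generated by $\Aut_0(\J)$ and the maps
$\exp(l_a)$.
\item[$(2)$] $y$ is orthogonal to $\Der(\J)\cdot x$ iff $[l_x,l_y]=0$.
\item[$(3)$] If $zy\in\R z$, then $[l_y,l_{z^2}]=0$. In particular, $[l_y,l_c]=0$ if $c$ is an
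idempotent with $cy=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The form $\tr(DD')$ is negative definite on $\Der(\J)$. Let $D\in\Der(\J)$ be orthogonal
to all $[l_a,l_b]$. As $[D,l_x]=l_{Dx}$, we get
$\tr(l_{Dx}^2)=\tr([D,l_x]\,l_{Dx})=\tr(D\,[l_x,l_{Dx}])=0$. So the self-adjoint map $l_{Dx}$
vanishes for all $x$, and $D=0$. The remaining claims follow since
$[\Der(\J),\m_\J]\subset\m_\J$.

(2) This follows from (1) and the identity
\[
\tau([l_a,l_b]x,y)=\tau(bx,ay)-\tau(ax,by)=\tau([l_x,l_y]a,b).
\]

(3) Differentiating $[l_z,l_{z^2}]=0$ in the direction $y$ gives
$[l_y,l_{z^2}]=2[l_{zy},l_z]$.
\end{proof}

\subsection{Conjugacy of Jordan frames}

The next result is classical \cite[Section~IV.2]{FK}, and a reader who grants it may skip the
proof. Simplicity of $\J$ enters our arguments only through this result.

\begin{Proposition}\label{prop:frames}
Let $\J$ be simple. Then $\Aut_0(\J)$ acts transitively on ordered Jordan frames, and all
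spaces $\J_{ij}$ are nonzero.
\end{Proposition}

\begin{proof}
Fix a frame $(c_i)_{i=1}^r$, and put $\cf:=\sspan\{c_i\}$ and $x:=\sum_i i\,c_i$. The only
primitive idempotents in the subalgebra $\cf\cong\R^r$ are the $c_i$. By \eqref{eq:diff},
\begin{equation}\label{eq:commutant}
[l_x,l_y]=0\quad\Longrightarrow\quad y\in\cf.
\end{equation}

Let $(d_j)$ be another frame and $y:=\sum_j j\,d_j$. After moving $(d_j)$ by the compact group
$\Aut_0(\J)$, we may assume that $k\mapsto\tau(kx,y)$ attains its maximum over this group at
the identity. Then $y\perp\Der(\J)\cdot x$, so $y\in\cf$ by Lemma~\ref{lem:der}(2) and
\eqref{eq:commutant}. The $d_j$ are polynomials in $y$, hence they lie in $\cf$, and so they
are the $c_i$ in some order. It remains to realize all permutations of the $c_i$.

Suppose that $0\ne z\in\J_{ij}$ with $i\ne j$. Since $zx\in\R z$, Lemma~\ref{lem:der}(3) and
\eqref{eq:commutant} give $z^2\in\cf$. The derivation $D:=[l_z,l_{c_i}]$ satisfies
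\[
D\Big(\sum_k\mu_kc_k\Big)=\frac{\mu_i-\mu_j}{4}\,z,\qquad Dz=\frac12z^2-c_iz^2\in\cf.
\]
So $D$ vanishes on the hyperplane $\{\mu_i=\mu_j\}$ of $\cf$ and, being skew-adjoint,
generates the rotations of the plane spanned by $z$ and the normal of this hyperplane in
$\cf$. The rotation by $\pi$ is an element of $\Aut_0(\J)$ acting on $\cf$ as the reflection
in the hyperplane. It permutes the $c_k$ nontrivially and fixes those with $k\neq i,j$. Thus
it exchanges $c_i$ and $c_j$.

Finally, join $i\ne j$ by an edge if $\J_{ij}\ne0$, and let $e$ be the sum of the $c_i$ over
one connected component of this graph. Each nonzero $\J_{ij}$ is annihilated by one of the
idempotents $e$ and $\one-e$, so $l_e$ commutes with every $l_y$ by Lemma~\ref{lem:der}(3).
Thus $\ker l_e$ is an ideal which contains $\one-e$ but not $e$, and simplicity gives
$e=\one$. The graph is therefore connected, and the transpositions along its edges generate
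all permutations. The automorphisms realizing them permute the spaces $\J_{ij}$, $i\neq j$,
transitively, so none of these vanishes.
\end{proof}

\subsection{Identification with the dual}

We identify $x\in\J$ with $\tau(x,\cdot)\in\J^\star$. Then $l_a^\ast$ becomes $l_a$, and the
dual action of $g\in\mathrm{Gl}(\J)$ becomes the action of the adjoint of $g^{-1}$. This
operation fixes each automorphism, and it preserves $\G(\J)$ because $\g(\J)$ is generated by
self-adjoint maps. So the orbits in $\J^\star$ are the orbits in $\J$, and we may work in $\J$
with
\begin{equation}\label{eq:HG}
\hh_x=l_x(\J),\qquad \Gcal_x(ax,bx)=\tau(x,ab).
\end{equation}

\section{Orbits of the structure group}\label{sec:orbits}

For $x=\sum_i\lambda_ic_i$ and $f\colon\R\to\R$, let $f(x):=\sum_if(\lambda_i)c_i$. This does
not depend on the frame, since it equals $p(x)$ for any polynomial $p$ that agrees with $f$ at
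the $\lambda_i$. The $c_i$ are orthogonal with sum $\one$, so in the norm defined by $\tau$,
\begin{equation}\label{eq:bound}
\|f(x)\|\le\|\one\|\max_i|f(\lambda_i)|.
\end{equation}
With $\chi$ the indicator function of $(0,\infty)$, we put
\[
N(x):=\tau(\chi(x),\one)=\sum_{\lambda_i>0}\tau(c_i,\one).
\]

\begin{Proposition}\label{prop:key}
For all $a,x\in\J$, we have $N(\exp(l_a)x)=N(x)$.
\end{Proposition}

\begin{proof}
Let $x_t:=\exp(tl_a)x$, so that $\dot x_t=ax_t$. Since $x_t^m=l_{x_t}^m\one$ and all
multiplications are self-adjoint, the product rule gives for $m\geq 1$
\[
\frac d{dt}\,\tau(x_t^m,\one)=\sum_{j=0}^{m-1}\tau\big(\dot x_t\,x_t^{m-1-j},x_t^j\big)
=m\,\tau\big(\dot x_t,x_t^{m-1}\big)=m\,\tau(a,x_t^m).
\]
Writing $\tilde f(\lambda):=\lambda f'(\lambda)$, we obtain for every polynomial $f$
\begin{equation}\label{eq:flow}
\tau(f(x_1),\one)-\tau(f(x_0),\one)=\int_0^1\tau\big(a,\tilde f(x_t)\big)\,dt.
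\end{equation}
The spectral coefficients of $x_t$ are eigenvalues of $l_{x_t}$, so they stay in a compact
interval for $t\in[0,1]$. On this interval, any $f\in C^1(\R)$ is a $C^1$-limit of
polynomials. By \eqref{eq:bound}, the integrands then converge uniformly in $t$, and so
\eqref{eq:flow} holds for all $f\in C^1(\R)$.

Now choose $h\in C^1(\R)$ with $h=0$ on $(-\infty,0]$ and $h=1$ on $[1,\infty)$. For
$f(\lambda)=h(n\lambda)$, equation \eqref{eq:flow} reads
\[
\tau(h(nx_1),\one)-\tau(h(nx_0),\one)=\int_0^1\tau\big(a,\tilde h(nx_t)\big)\,dt.
\]
For fixed $t$ and all large $n$, no spectral coefficient of $nx_t$ lies in $(0,1)$, whence
$h(nx_t)=\chi(x_t)$ and $\tilde h(nx_t)=0$. As $\tilde h$ is bounded, the integrands are
uniformly bounded by \eqref{eq:bound}. Letting $n\to\infty$, dominated convergence yields
$N(x_1)-N(x_0)=0$.
\end{proof}

\begin{Theorem}\label{thm:orbits}
Let $\J$ be positive and simple, and let $x,y\in\J$.
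\begin{enumerate}\itemsep=0pt
\item[$(1)$] $y\in\Aut_0(\J)\cdot x$ iff $x$ and $y$ have the same spectral coefficients.
\item[$(2)$] $y\in\G(\J)\cdot x$ iff $x$ and $y$ have the same spectral signature.
\end{enumerate}
\end{Theorem}

\begin{proof}
Automorphisms preserve spectral coefficients, so (1) follows from
Proposition~\ref{prop:frames}. That proposition also shows that $\tau(c,\one)=\|c\|^2$ has the
same value $\kappa>0$ for all members $c$ of all Jordan frames. Hence $n_\pm(x)=N(\pm x)/\kappa$.
By Proposition~\ref{prop:key}, the signature is preserved by each $\exp(l_a)$, and thus by
$\G(\J)$, according to Lemma~\ref{lem:der}(1).

Conversely, let $y$ have the same signature as $x=\sum_i\lambda_ic_i$. In a suitable order,
the spectral coefficients of $y$ are then $e^{t_i}\lambda_i$ with $t_i\in\R$. For
$a:=\sum_it_ic_i$, we have $\exp(l_a)x=\sum_ie^{t_i}\lambda_ic_i$, and by (1) this element is
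mapped to $y$ by an element of $\Aut_0(\J)\subset\G(\J)$.
\end{proof}

\section{Regular points and the canonical metric}\label{sec:regular}

\begin{Theorem}\label{thm:regular}
Let $\J$ be positive and simple. Then $x=\sum_i\lambda_ic_i$ is regular iff, for all $i,j$,
\begin{equation}\label{eq:regular}
\lambda_i+\lambda_j=0\quad\Longrightarrow\quad\lambda_i=\lambda_j=0.
\end{equation}
A $\G(\J)$-orbit consists of regular points iff it lies in $\overline\Omega_\J$ or in
$-\overline\Omega_\J$.
\end{Theorem}

\begin{proof}
The tangent space of the orbit at $x$ is $\g(\J)\cdot x=\Der(\J)\cdot x+l_x(\J)$. So $x$ is
regular iff $\Der(\J)\cdot x\subset l_x(\J)=(\ker l_x)^\perp$. By Lemma~\ref{lem:der}(2), this
means that for all $y\in\J$,
\begin{equation}\label{eq:criterion}
xy=0\quad\Longrightarrow\quad[l_x,l_y]=0.
\end{equation}

Suppose that $\lambda_i=-\lambda_j\ne0$. By Proposition~\ref{prop:frames}, there is a nonzero
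$y\in\J_{ij}$. Equations \eqref{eq:sum} and \eqref{eq:diff} give $xy=0$ and
$[l_y,l_x]x=\lambda_i^2y\neq0$, so \eqref{eq:criterion} fails.

Suppose instead that \eqref{eq:regular} holds, and let $xy=0$. By \eqref{eq:sum}, $y_{ij}=0$
unless $\lambda_i=\lambda_j=0$. For every $k$ with $\lambda_k\ne0$, we thus have $c_ky=0$, and
so $[l_{c_k},l_y]=0$ by Lemma~\ref{lem:der}(3). Hence $[l_x,l_y]=0$.

By \eqref{eq:cone}, all points of $\pm\overline\Omega_\J$ satisfy \eqref{eq:regular}. By
Theorem~\ref{thm:orbits}, an orbit lying in neither cone has $n_+,n_->0$, and it contains an
element with both $1$ and $-1$ among its spectral coefficients. This element is not regular.
\end{proof}

\begin{Proposition}\label{prop:metric}
Let $\J$ be positive and simple, and let $x=\sum_i\lambda_ic_i$. For $u,v\in\hh_x$,
\begin{equation}\label{eq:metric}
\Gcal_x(u,v)=\sum_{\substack{i\le j\\ \lambda_i+\lambda_j\neq0}}
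\frac2{\lambda_i+\lambda_j}\,\tau(u_{ij},v_{ij}).
\end{equation}
This form is positive definite for $x\in\overline\Omega_\J$, negative definite for
$x\in-\overline\Omega_\J$, and indefinite otherwise. The regular points of a $\G(\J)$-orbit
form an open subset of it, on which $\Gcal$ is an $\Aut(\J)$-invariant pseudo-Riemannian
metric.
\end{Proposition}

\begin{proof}
By \eqref{eq:sum}, $\hh_x$ is the sum of the $\J_{ij}$ with $\lambda_i+\lambda_j\ne0$. For
$u=ax$ and $v=bx$, we have $\tau(x,ab)=\tau(u,b)$ and
$v_{ij}=\frac12(\lambda_i+\lambda_j)b_{ij}$. This gives \eqref{eq:metric} and shows that
$\Gcal_x$ is well defined and non-degenerate. The statements on its sign follow from
\eqref{eq:cone} and \eqref{eq:metric}, noting that $\Gcal_x(c_i,c_i)=\|c_i\|^2/\lambda_i$
whenever $\lambda_i\neq0$.

Let $x$ be regular, and choose $a_1,\dots,a_s$ such that the $a_px$ form a basis of the tangent
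space of the orbit. The vector fields $y\mapsto a_py$ then form a smooth frame of the tangent
bundle of the orbit near $x$. So nearby points of the orbit are regular, and $\Gcal$ has the
smooth coefficients $\tau(y,a_pa_q)$ in this frame.

An automorphism $k$ preserves spectral coefficients, hence each orbit and its regular part.
It is an isometry, since \eqref{eq:HG} gives
$\Gcal_{kx}\big(k(ax),k(bx)\big)=\tau\big(kx,k(ab)\big)=\Gcal_x(ax,bx)$.
\end{proof}

This completes the proof of Theorems~A and~B.

\begin{Remark}\label{rem:final}\leavevmode
\begin{enumerate}\itemsep=0pt
\item[(1)] Being open in the orbit, the regular part of an orbit is an integral manifold of
$\hh$. Conversely, let $M$ be an integral manifold through $x$. The fields $y\mapsto ay$ are
tangent to $M$, and so are their brackets. Thus $\Der(\J)\cdot x\subset T_xM=\hh_x$, and $x$
is regular.
\item[(2)] On a direct sum of positive simple algebras, each $l_a$ is block diagonal. The
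structure group, its orbits, $\hh$ and $\Gcal$ therefore split into products, and the above
results apply to each factor.
\end{enumerate}
\end{Remark}

\section{Discussion}\label{sec:discussion}

Theorems~\ref{thm:orbits} and~\ref{thm:regular} and Proposition~\ref{prop:metric} recover
Theorems~4.7 and~4.8 and Proposition~4.9 of \cite{CJS}, together with the invariance of
$\Gcal$. The statements are not new, and our contribution lies in the proofs.

In \cite{CJS}, the tangent spaces of the orbits are first computed from the multiplication
table of the Peirce spaces. The elements of bounded rank are then described by the coefficients
of the generic minimal polynomial. Their invariance is proved near generic points by a
submersion argument, and it is extended by analytic continuation and by density. A compactness
argument finally separates the signatures of a given rank. Here, Proposition~\ref{prop:key}
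takes the place of this whole chain, and the criterion \eqref{eq:criterion} removes the need
for the tangent spaces in the study of regular points.

The law of inertia has also been treated in \cite{Kaneyuki} and \cite{GTM}. The shortest other
argument known to us adapts the continuity proof for matrices (compare \cite{GTM}). One shows
that the structure group preserves invertibility, concludes from the continuity of the ordered
spectral coefficients that it preserves the signature of invertible elements, and reaches
singular elements through the perturbations $x\pm\varepsilon\one$. The first step rests on the
transformation law of the quadratic representation or of the determinant, and the second on the
generic minimal polynomial or on Hirzebruch's min-max theorem \cite{Hirzebruch}. None of this
theory is needed for Proposition~\ref{prop:key}, and singular elements require no separate
treatment. Its only algebraic inputs are the spectral theorem, without which the signature
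cannot be defined, and the self-adjointness of the maps $l_a$. Its analytic inputs are
polynomial approximation and dominated convergence on an interval.

Several ingredients are borrowed. The formula for the derivative of the trace of $f(x)$ is
standard; for Jordan algebras, see \cite{SunSun}. Counting eigenvalues that cross zero by
integrating the derivative of a smoothed step function is familiar from the theory of spectral
flow \cite{CareyPhillips}, although we have not seen it used to prove the law of inertia.
Lemma~\ref{lem:der} is known: part~(1) is \cite[Theorem~IV.8]{Koecher}, part~(3) is the
polarized Jordan identity, and for part~(2) see \cite[Proposition~2]{JeongSossa}. In
Proposition~\ref{prop:frames}, the maximization is Hunt's argument for the conjugacy of maximal
tori \cite{Hunt}, which appears for Jordan algebras as a commutation principle
\cite{RSS,GowdaJeong}, and the rotation by $\pi$ is the usual construction of a Weyl
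reflection. Finally, equation \eqref{eq:diff}, the rescaling in the proof of
Theorem~\ref{thm:orbits} and the computation of the metric \eqref{eq:metric} and of its
invariance are essentially as in \cite{CJS}.

\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{Blind}
Blind B., Distributions vectorielles homog\`enes sur une alg\`ebre de Jordan,
arXiv:0705.2156.

\bibitem{CareyPhillips}
Carey A., Phillips J., Unbounded Fredholm modules and spectral flow,
\textit{Canad. J. Math.} \textbf{50} (1998), 673--718.

\bibitem{CJS}
Ciaglia F.M., Jost J., Schwachh\"ofer L.J., Information geometry, Jordan algebras, and a
coadjoint orbit-like construction, \textit{SIGMA} \textbf{19} (2023), 078, arXiv:2112.09781.

\bibitem{FK}
Faraut J., Kor\'anyi A., Analysis on symmetric cones, \textit{Oxford Math. Monogr.},
The Clarendon Press, Oxford, 1994.

\bibitem{GowdaJeong}
Gowda M.S., Jeong J., Commutation principles in Euclidean Jordan algebras and normal
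decomposition systems, \textit{SIAM J. Optim.} \textbf{27} (2017), 1390--1402,
arXiv:1604.04561.

\bibitem{GTM}
Gowda M.S., Tao J., Moldovan M., Some inertia theorems in Euclidean Jordan algebras,
\textit{Linear Algebra Appl.} \textbf{430} (2009), 1992--2011.

\bibitem{Hirzebruch}
Hirzebruch U., Der Min-Max-Satz von E.~Fischer f\"ur formal-reelle Jordan-Algebren,
\textit{Math. Ann.} \textbf{186} (1970), 65--69.

\bibitem{Hunt}
Hunt G.A., A theorem of Elie Cartan, \textit{Proc. Amer. Math. Soc.} \textbf{7} (1956),
307--308.

\bibitem{JeongSossa}
Jeong J., Sossa D., Commutation principles for nonsmooth variational problems on Euclidean
Jordan algebras, arXiv:2403.09578.

\bibitem{JNW}
Jordan P., von Neumann J., Wigner E.P., On an algebraic generalization of the quantum
mechanical formalism, \textit{Ann. of Math.} \textbf{35} (1934), 29--64.

\bibitem{Kaneyuki}
Kaneyuki S., The Sylvester's law of inertia for Jordan algebras,
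\textit{Proc. Japan Acad. Ser.~A Math. Sci.} \textbf{64} (1988), 311--313.

\bibitem{Koecher}
Koecher M., The Minnesota notes on Jordan algebras and their applications,
\textit{Lecture Notes in Math.}, Vol.~1710, Springer, Berlin, 1999.

\bibitem{RSS}
Ram\'irez H., Seeger A., Sossa D., Commutation principle for variational problems on Euclidean
Jordan algebras, \textit{SIAM J. Optim.} \textbf{23} (2013), 687--694.

\bibitem{SunSun}
Sun D., Sun J., L\"owner's operator and spectral functions in Euclidean Jordan algebras,
\textit{Math. Oper. Res.} \textbf{33} (2008), 421--445.

\end{thebibliography}
\end{document}
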